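\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[teo]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{\textsc{On the defect of the $p$-adic invariant cycles sequence}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textsc{Abstract -} \begin{small}
For a proper semistable curve over a DVR of mixed characteristic, Chiarellotto, Coleman, Di Proietto and Iovita gave a sufficient condition for the invariant cycles theorem to fail with unipotent coefficients. We compute the failure for every convergent isocrystal and deduce a necessary and sufficient condition: besides their obstruction there is exactly one more, given by a cup product. For unipotent $F$-isocrystals over a finite residue field only their obstruction occurs. In that case we prove, for projective semistable schemes of any dimension, that the invariant cycles sequence in degree one is exact if and only if the isocrystal is constant. For a curve with bad reduction over any perfect residue field, one \'etale covering makes the theorem fail for all non-constant unipotent isocrystals. On the same covering it fails for a subobject or a quotient of $E\otimes E^\vee$ whenever $E$ is not semisimple.
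\end{small}

\section{Introduction}

Let $K$ be a complete discretely valued field of characteristic $0$, with ring of integers $\cV$ and perfect residue field $k$ of characteristic $p$, and put $K_0=W(k)[1/p]$. Let $X$ be a proper semistable curve over $\cV$ whose special fiber $X_k$ has smooth components $C_v$. A convergent isocrystal $E$ on $X_k$ gives a module with connection $\cE$ on the generic fiber $X_K$. The monodromy operator of Coleman and Iovita \cite{CI} then fits into the invariant cycles sequence
\begin{equation}\label{IC}
0\lra H^1_\rig(X_k,E)\stackrel{\varphi^*}{\lra}H^1_\dR(X_K,\cE)\stackrel{N_E}{\lra}H^1_\dR(X_K,\cE).
\end{equation}
This is a complex and $\varphi^*$ is injective. It is therefore exact if and only if its \emph{defect}
$$D(E):=\Ker(N_E)/\Img(\varphi^*)$$
is zero.

For the trivial isocrystal $\cO$ the defect vanishes. This is due to Chiarellotto \cite{Ch} for finite $k$, and to Chiarellotto, Coleman, Di Proietto and Iovita \cite{CCDI} in general; see \cite{Wu} and \cite{Ga} for later work with constant coefficients. The closest result to ours is the theorem of \cite{CCDI} on unipotent coefficients, announced in \cite{DP}. It concerns an extension
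\begin{equation}\label{ext}
0\lra E\lra F\lra \cO\lra 0
\end{equation}
of unipotent $F$-isocrystals with class $x\neq0$ in $H^1_\rig(X_k,E)$. It states that if $D(E)=0$ and $\varphi^*(x)\in\Img(N_E)$, then $D(F)$ has dimension one (\cite[Theorem 10]{CCDI}; we use the numbering of the arXiv version). The theorem does not say whether this condition is necessary, nor for which unipotent coefficients the sequence is exact. These are the questions we treat.

We express $D(E)$ through a Laplacian $\Delta_E:\bigoplus_vH^0_\rig(C_v,E)\to H^2_\rig(X_k,E)$. For every non-split extension (\ref{ext}) of convergent isocrystals we then prove (Theorem \ref{main}) that
\begin{equation}\label{formula}
\dim D(F)=\dim D(E)+\dim\bigl(K\varphi^*(x)\cap\Img N_E\bigr)+\dim\bigl((x\cup H^1_\rig(X_k))\cap\Img\Delta_E\bigr).
\end{equation}
No unipotence, Frobenius structure or vanishing of $D(E)$ is assumed. The second term is the obstruction of \cite{CCDI}. The third can be non-zero for a unipotent $F$-isocrystal of rank two over $\overline{\mathbb F}_p$, so the condition of \cite{CCDI} is not necessary in general (Remark \ref{counter}).

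When $k$ is finite the third term vanishes for unipotent $F$-isocrystals, and we obtain the following statement:
\begin{quote}
\emph{the invariant cycles sequence of a unipotent $F$-isocrystal is exact if and only if the underlying isocrystal is constant.}
\end{quote}
We prove it with sharp lower and upper bounds for the defect. We do this first for curves (Theorem \ref{unip}) and then, in degree one, for projective semistable schemes of any dimension (Theorem \ref{higher}).

For general $k$, or in the absence of Frobenius, some non-constant unipotent isocrystals have zero defect. Theorem \ref{tann} determines those for which the defect vanishes on the whole tensor category that they generate. These exceptions disappear on a covering. If the curve has bad reduction, there is a single finite \'etale covering on which every non-constant unipotent isocrystal has non-zero defect. Moreover, exactness on that covering for the subobjects and quotients of $E\otimes E^\vee$ forces an arbitrary $E$ to be semisimple (Theorem \ref{cover}). We do not address which semisimple isocrystals have zero defect.

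Our starting point is the residue description of $N_E$ and of $\Img(\varphi^*)$ in \cite{CI} and \cite{CCDI}. Residues with values in a local system on the graph are classical for Mumford curves (\cite{dS}, \cite{IS}), and Laplacians of local systems and of sheaves on graphs are studied in \cite{Ke} and \cite{HG}. In our setting the source of $\Delta_E$ consists of invariants along the components, while its target consists of coinvariants. This difference produces the third term of (\ref{formula}).

The article is organized as follows. In \S2 we fix notation and recall the facts about residues that we need. In \S3 we describe the kernel and the image of $N_E$, and in \S4 we prove (\ref{formula}). Unipotent coefficients are studied in \S5, coverings in \S6 and higher dimensions in \S7. The appendix contains examples which attain our bounds.

\section{Notation and settings. Residues on the graph}

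Until the end of \S6, $X$ is a proper curve over $\cV$, Zariski locally \'etale over $\cV[t_1,t_2]/(t_1t_2-\pi)$, where $\pi$ is a uniformizer. We suppose that $X_k$ is connected and has at least two components. We also suppose that the components are geometrically connected and that the nodes are $k$-rational.

The graph of $X_k$ has a vertex $v\in\mathscr V$ for each component $C_v$. Each node $C_e\in C_v\cap C_w$ gives two opposite edges $e=[v,w]$ and $\bar e=[w,v]$. We write $\mathscr E_v$ for the set of edges with origin $v$. The tube of $C_v$ in $X_K^\rig$ is a wide open $X_v$, and the tube of $C_e$ is an open annulus $X_e$, oriented by $e$.

By an \emph{isocrystal} we mean a convergent isocrystal on $X_k/K$, and rigid cohomology is taken over $K$. An isocrystal is \emph{constant} if it is of the form $U\otimes\cO$ for a vector space $U$. It is \emph{unipotent} if it is a successive extension of copies of $\cO$. Both properties pass to subquotients. A \emph{unipotent $F$-isocrystal} is a successive extension of copies of the trivial object in the category of convergent $F$-isocrystals on $X_k/K_0$; we regard it as an isocrystal by extending scalars. The words ``constant'' and ``split'' always refer to the underlying isocrystals. Extensions (\ref{ext}) are classified by $H^1_\rig(X_k,E)$, the class $x$ being the coboundary of $1$ (\cite[Proposition 1.3.1]{CLS}).

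For an isocrystal $E$ we put $E_v=H^0_\rig(C_v,E)$, and we write $E_e$ for the fiber of $E$ at $C_e$. For $e\in\mathscr E_v$ the restriction $E_v\to E_e$ is injective, and we omit it from the notation. Since $X_e$ is the tube of a rational point, $\cE$ has a basis of horizontal sections on it. Hence $H^0_\dR(X_e,\cE)=E_e$, and the residue is an isomorphism $\Res_e:H^1_\dR(X_e,\cE)\to E_e$ with $\Res_{\bar e}=-\Res_e$.

On the wide opens we have $H^0_\dR(X_v,\cE)=E_v$ and the Gysin sequence
\begin{equation}\label{gysin}
0\lra H^1_\rig(C_v,E)\lra H^1_\dR(X_v,\cE)\stackrel{\Res}{\lra}\bigoplus_{e\in\mathscr E_v}E_e\lra H^2_\rig(C_v,E)\lra0 .
\end{equation}
This needs no Frobenius structure. Indeed, as in the proof of \cite[Lemma 11]{CCDI}, by gluing discs to $X_v$ along the annuli $X_e$ one obtains a smooth proper curve $Z_v$ with good reduction $C_v$ (\cite[Proposition 3.3]{Co}). The realization of $E|_{C_v}$ on $Z_v$ extends $\cE|_{X_v}$, is trivial on the discs, and has de Rham cohomology $H^*_\rig(C_v,E)$. Then (\ref{gysin}) is the Mayer--Vietoris sequence of this covering of $Z_v$.

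By GAGA and Poincar\'e duality on $Z_v$, the space $H^2_\rig(C_v,E)$ is the dual of $(E^\vee)_v$. In these terms the last non-zero map of (\ref{gysin}) sends $(a_e)$ to the linear form $t\mapsto\sum_e\langle a_e,t\rangle$. To see this, regard $t$ as a morphism $E\to\cO$ over $C_v$. Functoriality reduces the claim to $E=\cO$, where it is the residue theorem.

We now set
$$A^0(E)=\bigoplus_vE_v,\qquad A^1(E)=\{(a_e)_e\ :\ a_e\in E_e,\ a_{\bar e}=-a_e\},\qquad A^2(E)=\bigoplus_vH^2_\rig(C_v,E).$$
Thus $A^2(E)=A^0(E^\vee)^*$. We define $d:A^0(E)\to A^1(E)$ and $\partial:A^1(E)\to A^2(E)$ by
$$(ds)_e=s_v-s_w\quad(e=[v,w]),\qquad\quad\langle\partial a,t\rangle=\sum_v\sum_{e\in\mathscr E_v}\langle a_e,t_v\rangle\quad(t\in A^0(E^\vee)).$$
The \emph{Laplacian} of $E$ is $\Delta_E=\partial d$, and the elements of $\cH(E)=\Ker\Delta_E$ are called \emph{harmonic}. All these constructions are functorial in $E$.

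The Mayer--Vietoris sequences for $\{C_v\}$ and $\{X_v\}$ (\cite[\S2 and \S4]{CCDI}) give $H^0_\rig(X_k,E)=\Ker d$ and $H^2_\rig(X_k,E)=A^2(E)$. They also give a commutative diagram with exact rows
\begin{equation}\label{MV}
\begin{array}{ccccccccc}
0&\to&\Coker d&\to&H^1_\rig(X_k,E)&\to&\bigoplus_vH^1_\rig(C_v,E)&\to&0\\[2pt]
&&\|&&\downarrow{\scriptstyle\varphi^*}&&\downarrow\\[2pt]
0&\to&\Coker d&\to&H^1_\dR(X_K,\cE)&\to&M&\to&0,
\end{array}
\end{equation}
where $M$ consists of the families $(\omega_v)\in\bigoplus_vH^1_\dR(X_v,\cE)$ which agree on the annuli.

Let $\gamma:A^1(E)\to H^1_\dR(X_K,\cE)$ be the map given by the bottom row; its kernel is $\Img d$. For $\omega\in H^1_\dR(X_K,\cE)$ put $\Res(\omega)=(\Res_e\omega|_{X_e})_e\in A^1(E)$. The monodromy operator of \cite{CI} and \cite{CCDI} is
$$N_E=\gamma\circ\Res.$$

\section{The kernel and the image of the monodromy operator}

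That $\varphi^*$ is injective with image $\Ker(\Res)$ is shown in \cite[Lemmas 4 and 7]{CCDI}. To compute the defect we also need the image of $\Res$.

\begin{prop}\label{defect}
Let $E$ be an isocrystal. Then $\varphi^*$ is injective, $N_E\varphi^*=0$, and the following hold.
\begin{enumerate}
\item[(1)] There are functorial isomorphisms $D(E)\cong\Ker\partial\cap\Img d\cong\cH(E)/H^0_\rig(X_k,E)$.
\item[(2)] We have $\Img N_E=\gamma(\Ker\partial)$, and
$$\Img\gamma/\Img N_E\cong A^1(E)/(\Ker\partial+\Img d)\cong D(E^\vee)^*.$$
\item[(3)] If $E'\subset E$, then $D(E')\to D(E)$ is injective.
\end{enumerate}
\end{prop}

\begin{proof}
A family $(\omega_v)$ lies in $M$ exactly when its residues satisfy $a_{\bar e}=-a_e$. By (\ref{gysin}), the right vertical map in (\ref{MV}) is therefore injective, and the residues identify its cokernel with $\Ker\partial$. The snake lemma gives an exact sequence
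$$0\lra H^1_\rig(X_k,E)\stackrel{\varphi^*}{\lra}H^1_\dR(X_K,\cE)\stackrel{\Res}{\lra}\Ker\partial\lra0.$$
Since $N_E=\gamma\circ\Res$ and $\Ker\gamma=\Img d$, we get $N_E\varphi^*=0$ and the first isomorphism of (1). The second one is induced by $d$. We also get all of (2) except its last isomorphism.

The pairing $\frac12\sum_e\langle a_e,b_e\rangle$ between $A^1(E)$ and $A^1(E^\vee)$ is perfect, and $\partial_E$ is the transpose of $d_{E^\vee}$. So $\Ker\partial_E$ is the orthogonal of $\Img d_{E^\vee}$, and the same holds with $E$ and $E^\vee$ exchanged. The orthogonal of $\Ker\partial_E+\Img d_E$ is thus $\Img d_{E^\vee}\cap\Ker\partial_{E^\vee}\cong D(E^\vee)$. This completes the proof of (2).

Finally, (3) follows from (1), because $A^1(E')\to A^1(E)$ is injective.
\end{proof}

For $E=\cO$ we have $A^0=A^2=K^{\mathscr V}$, and $\Delta_\cO$ is the ordinary Laplacian of a connected graph. Its kernel consists of the constant functions (\cite[Proposition 8]{CCDI}). As its matrix is symmetric, its image consists of the functions with sum zero. In particular, for every constant isocrystal $E$,
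\begin{equation}\label{const}
D(E)=0,\qquad A^1(E)=\Ker\partial\oplus\Img d,\qquad\Img N_E=\Img\gamma.
\end{equation}

The next lemma gives a source of harmonic elements which exists even when the graph is a tree.

\begin{lemma}\label{two}
Let $u\in H^0_\rig(X_k,E)$ be non-zero. If $u$ is orthogonal to $(E^\vee)_v$ and to $(E^\vee)_w$ for two distinct vertices $v,w$, then $D(E)\neq0$.
\end{lemma}

\begin{proof}
Choose $g\in K^{\mathscr V}$ such that $\Delta_\cO g$ takes the value $1$ at $v$, $-1$ at $w$ and $0$ elsewhere. Let $s=gu\in A^0(E)$. For every $t\in A^0(E^\vee)$ we have
$$\langle\Delta_Es,t\rangle=\langle u,t_v\rangle-\langle u,t_w\rangle=0,$$
so $s$ is harmonic. Since $g$ is not constant, $ds\ne0$.
\end{proof}

\section{Extensions of the trivial isocrystal}

\begin{teo}\label{main}
Let $E$ be any isocrystal and let $F$ be a non-split extension (\ref{ext}), with class $x$. Then $D(E)$ injects into $D(F)$, and the quotient is as follows.
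\begin{enumerate}
\item[(1)] If the extension splits on every component, then $x\cup H^1_\rig(X_k)=0$ and
$$D(F)/D(E)\cong K\varphi^*(x)\cap\Img N_E.$$
\item[(2)] Otherwise $\varphi^*(x)\notin\Img N_E$ and
$$D(F)/D(E)\cong\bigl(x\cup H^1_\rig(X_k)\bigr)\cap\Img\Delta_E.$$
\end{enumerate}
In particular (\ref{formula}) holds. The sequence (\ref{IC}) is exact for $F$ if and only if it is exact for $E$, the class $\varphi^*(x)$ is not in $\Img N_E$, and $(x\cup H^1_\rig(X_k))\cap\Img\Delta_E=0$.
\end{teo}

\begin{proof}
Since the extension is not split, $H^0_\rig(X_k,E)=H^0_\rig(X_k,F)$. By Proposition \ref{defect} we have $D(E)\subset D(F)$ and $D(F)/D(E)=\cH(F)/\cH(E)$.

Put $J=x\cup H^1_\rig(X_k)$. Up to sign, cup product with $x$ is the coboundary map of (\ref{ext}), so
$$J=\Ker\bigl(A^2(E)\to A^2(F)\bigr).$$
The projection $F\to\cO$ induces a map $c:\cH(F)\to\cH(\cO)=K$. As $A^0$ is left exact, $\Ker c$ consists of the $s\in A^0(E)$ such that $\Delta_Es\in J$. We obtain an exact sequence
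\begin{equation}\label{step}
0\lra J\cap\Img\Delta_E\lra D(F)/D(E)\stackrel{c}{\lra}K.
\end{equation}

Suppose that the extension does not split on some $C_v$. Then $F_v\to\cO_v=K$ is zero, and hence $c=0$. Moreover $x$ has non-zero restriction to $C_v$. The right vertical map of (\ref{MV}) is injective, so $\varphi^*(x)$ is not in $\Img\gamma$, which contains $\Img N_E$. This proves (2).

Suppose now that the extension splits on every component. Then $A^2(E)\to A^2(F)$ is injective, so $J=0$. Choose $u\in A^0(F)$ lifting the constant function $1$. We have $du\in A^1(E)$, and the \v Cech description of the coboundary gives $\varphi^*(x)=\pm\gamma(du)$.

The lifts of $1$ are the elements $u+s$ with $s\in A^0(E)$. Since $J=0$, such a lift is harmonic if and only if $\partial_E(du+ds)=0$. Therefore $c\neq0$ if and only if $du\in\Ker\partial_E+\Img d_E$. By Proposition \ref{defect}(2) this means that $\varphi^*(x)\in\Img N_E$. As $\varphi^*(x)\ne0$, the sequence (\ref{step}) now gives (1).
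\end{proof}

\begin{cor}\label{rank2}
Let $F$ be a non-split extension of $\cO$ by $\cO$, and let $m$ be the number of components on which it does not split. Then $\dim D(F)=|m-1|$.
\end{cor}

\begin{proof}
If $m=0$, then $\varphi^*(x)\in\Img\gamma=\Img N_\cO$ by (\ref{MV}) and (\ref{const}), so the dimension is $1$.

Let $m>0$. By the top row of (\ref{MV}) and Poincar\'e duality on the $C_v$, the subspace $x\cup H^1_\rig(X_k)$ of $K^{\mathscr V}$ consists of the functions supported on the $m$ vertices in question. Those with sum zero form a space of dimension $m-1$.
\end{proof}

\begin{rmk}\label{counter}
Let $k$ be algebraically closed and let $X_k$ be the union of two ordinary elliptic curves $C_1,C_2$ meeting in one point. Each $H^1_\rig(C_i/K_0)$ contains a non-zero class $x_i$ fixed by Frobenius. The class $x=(x_1,x_2)$ on $X_k$ is fixed as well, so it defines a unipotent $F$-isocrystal $F$ of rank two. By Corollary \ref{rank2}, $\dim D(F)=1$. On the other hand $D(\cO)=0$, and $N_\cO=0$ because the graph is a tree. So the sufficient condition of \cite[Theorem 10]{CCDI} is not necessary, even for the coefficients considered there.
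\end{rmk}

\section{Unipotent coefficients}

For a unipotent isocrystal $E$ of rank $r$, let $E^{(1)}=H^0_\rig(X_k,E)\otimes\cO$ be its largest constant subobject. Let $E^{(2)}\subset E$ be the inverse image of the largest constant subobject of $E/E^{(1)}$. We write $r_1$ and $r_2$ for the ranks of $E^{(1)}$ and $E^{(2)}$. If $E$ is not constant, then $r_2>r_1$.

\begin{lemma}\label{frob}
Suppose that $H^1_\rig(C_v/K_0)$ has no non-zero vector fixed by Frobenius. Then every unipotent $F$-isocrystal is constant on $C_v$. The hypothesis holds if $k$ is finite or if $C_v$ has $p$-rank zero.
\end{lemma}

\begin{proof}
By induction on the rank it is enough to consider an extension (\ref{ext}) of unipotent $F$-isocrystals in which $E$ is constant on $C_v$. Then $H^1_\rig(C_v/K_0,E)$ is a successive extension of copies of the Frobenius module $H^1_\rig(C_v/K_0)$, so it has no non-zero fixed vector. The restriction of $x$ is fixed, hence zero, and $F$ is constant on $C_v$.

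If $k$ is finite, $H^1_\rig(C_v/K_0)$ is pure of weight one. If the $p$-rank is zero, it has no part of slope zero. In both cases the hypothesis holds.
\end{proof}

In particular, for unipotent $F$-isocrystals over a finite field only case (1) of Theorem \ref{main} occurs.

\begin{teo}\label{unip}
Let $E$ be a unipotent isocrystal which is constant on every component, for instance any unipotent $F$-isocrystal if $k$ is finite. Then
\begin{equation}\label{bounds}
r_2-r_1\ \le\ \dim D(E)\ \le\ r-r_1 .
\end{equation}
In particular (\ref{IC}) is exact if and only if $E$ is constant.
\end{teo}

\begin{proof}
By Proposition \ref{defect} we must show that $r_2\le\dim\cH(E)\le r$. A short exact sequence of subquotients of $E$ splits on every component. On such sequences the functors $A^i$ are therefore exact, and $\cH$ is left exact. Since $\dim\cH(\cO)=1$, it follows that $\dim\cH(E)\le r$.

Put $Q=E^{(2)}/E^{(1)}$ and let $b\in H^0_\rig(X_k,Q)$. Lift $b$ to $u\in A^0(E^{(2)})$. Then $du\in A^1(E^{(1)})$. By (\ref{const}) there is $s\in A^0(E^{(1)})$ with $\partial(du+ds)=0$, so $u+s$ is a harmonic lift of $b$. Thus $\cH(E^{(2)})$ is an extension of $\cH(Q)$ by $\cH(E^{(1)})$ and has dimension $r_2$. It is contained in $\cH(E)$.
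\end{proof}

Corollary \ref{rank2} with $m=1$ shows that the hypothesis on the components cannot be dropped. The next two results show that, for tensor categories, the exceptions always come from a single component.

\begin{lemma}\label{one}
Let $0\to S\to F\to\cO\to0$ be a non-split extension of arbitrary isocrystals. If $D(F)$, $D(F^\vee)$ and $D(S^\vee)$ all vanish, then there is exactly one component on which the extension does not split.
\end{lemma}

\begin{proof}
Suppose that it splits on every component, and let $x$ be its class. Then $\varphi^*(x)\in\Img\gamma$ by (\ref{MV}). Since $D(S^\vee)=0$, Proposition \ref{defect}(2) gives $\Img\gamma=\Img N_S$. By Theorem \ref{main} we get $D(F)\ne0$, a contradiction.

Suppose that it splits neither on $C_v$ nor on $C_w$, with $v\ne w$. The projection $F\to\cO$ is a non-zero element of $H^0_\rig(X_k,F^\vee)$ which is orthogonal to $F_v$ and $F_w$. Lemma \ref{two} gives $D(F^\vee)\neq0$, again a contradiction.
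\end{proof}

Let $\langle E\rangle$ be the full subcategory generated by $E$ and $\cO$ under direct sums, tensor products, duals and subquotients. If $E$ is unipotent, so is every object of $\langle E\rangle$.

\begin{teo}\label{tann}
Let $E$ be a unipotent isocrystal. The sequence (\ref{IC}) is exact for all objects of $\langle E\rangle$ if and only if there is a vertex $v$ such that
\begin{enumerate}
\item[(a)] $E$ is constant on $C_w$ for every $w\neq v$;
\item[(b)] restriction to $C_v$ is fully faithful on $\langle E\rangle$, that is, $H^0_\rig(X_k,G)=G_v$ for all $G\in\langle E\rangle$.
\end{enumerate}
\end{teo}

\begin{proof}
Suppose that the defect vanishes on $\langle E\rangle$. By Lemma \ref{one}, each non-split extension $F\to\cO$ in $\langle E\rangle$ is non-split on exactly one component. Two such extensions $F$ and $F'$ give the same component, because $F\times_\cO F'\to\cO$ is non-split on the components of both. Let $v$ be the corresponding vertex, or any vertex if there is no non-split extension.

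We prove by induction on the rank that every $G\in\langle E\rangle$ is constant on $C_w$ for $w\ne v$ and satisfies $H^0_\rig(X_k,G)=G_v$. If $G\neq0$, there is an exact sequence
\begin{equation}\label{G}
0\lra G'\lra G\lra\cO\lra0.
\end{equation}
It splits on $C_w$ for $w\ne v$, and it splits on $C_v$ if and only if it splits on $X_k$. So both assertions pass from $G'$ to $G$.

Conversely assume (a) and (b), and let $G\in\langle E\rangle$. We claim that if $s\in A^0(G)$ satisfies $s_v=0$ and $(\Delta_Gs)_w=0$ for all $w\neq v$, then $s=0$. For $G=\cO$ the function $\Delta_\cO s$ has sum zero, so it vanishes at $v$ too; then $s$ is constant, hence zero. In general we use (\ref{G}). The image of $s$ in $A^0(\cO)$ is zero by the case just treated, so $s\in A^0(G')$. By (a) the sequence (\ref{G}) splits on $C_w$ for $w\ne v$, so $(\Delta_{G'}s)_w=0$ for these $w$. The claim follows by induction on the rank.

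Now let $s\in\cH(G)$. By (b) we can subtract a global section from $s$ so that $s_v=0$. The claim then shows that $\cH(G)=H^0_\rig(X_k,G)$.
\end{proof}

\section{Coverings and non-semisimple coefficients}

We say that a finite \'etale covering $f:X'\to X$ is \emph{separating} if $X'$ satisfies the assumptions of \S2 and the inverse image of every $C_v$ is disconnected. Such coverings exist except in the case of good reduction, which is the first case of the following lemma.

\begin{lemma}\label{exist}
If the graph of $X_k$ is a tree and at most one component has positive genus, then $D(E)=0$ for every isocrystal $E$. In all other cases $X$ has a separating covering, after a finite unramified extension of $K$.
\end{lemma}

\begin{proof}
In the first case, choose a root of the tree such that all the other components are rational. On these $E$ is constant, because every module with connection on $\mathbb P^1_K$ is trivial. So if $a\in\Ker\partial$, then $\sum_{e\in\mathscr E_w}a_e=0$ in $E_w$ for every vertex $w$ other than the root. Starting from the leaves we find $a=0$. Hence $D(E)=0$.

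For the second assertion it is enough to construct the covering over $X_k$, since finite \'etale coverings of $X_k$ lift to $X$. If the graph has a cycle, we glue two copies of each component according to a connected double covering of the graph.

If two components $C_1,C_2$ have positive genus, fix a prime $\ell\ne p$. After a finite extension of $k$, each $C_i$ carries a geometrically connected $\mathbb Z/\ell$-torsor which is trivial over the nodes. Extend it to $X_k$ by the trivial torsor on the other components. The fiber product of these two torsors is a connected $(\mathbb Z/\ell)^2$-torsor. Its monodromy on each component is a proper subgroup, so it is separating.
\end{proof}

\begin{teo}\label{cover}
Let $f:X'\to X$ be a separating covering and let $E$ be an isocrystal on $X_k$.
\begin{enumerate}
\item[(1)] If $E$ is unipotent, then $D(f^*E)=0$ if and only if $E$ is constant.
\item[(2)] If $E$ is not semisimple, then $D(f^*G)\ne0$ for some subobject or quotient $G$ of $E\otimes E^\vee$.
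\end{enumerate}
\end{teo}

\begin{proof}
The map $X'_K\to X_K$ is finite \'etale, and so is $X'_{v'}\to X_v$ for every vertex $v'$ above $v$. Their traces take horizontal sections to horizontal sections. In an extension $F\to\cO$, the trace of a horizontal lift of $1$, divided by the degree, is again such a lift. So the extension splits on $X_k$ if and only if it splits on $X'_k$, and it splits on $C_v$ if and only if it splits on $C'_{v'}$.

(1) If $E$ is constant, we apply (\ref{const}). Otherwise let $F\subset E$ be the inverse image of a copy of $\cO$ in $E/E^{(1)}$. It is a non-split extension of $\cO$ by $E^{(1)}=U\otimes\cO$. By Proposition \ref{defect}(3) it suffices to prove that $D(f^*F)\neq0$.

If $F$ is constant on every component, the same is true of $f^*F$. Since $f^*F$ is a non-split extension, it is not constant, and Theorem \ref{unip} applies.

If $F$ is not constant on some $C_v$, then $(F^\vee)_v\to U^*$ is not surjective; otherwise $(F^\vee)_v$ would have dimension equal to the rank of $F$. So there is a non-zero $u\in U$ orthogonal to $(F^\vee)_v$. By taking traces we see that $u$ is orthogonal to $(f^*F^\vee)_{v'}$ for every $v'$ above $v$. There are at least two such vertices, and Lemma \ref{two} applies.

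(2) Choose a non-split sequence $0\to E'\to E\to E''\to0$. Let $S=\mathcal Hom(E'',E')$, and let $F\subset\mathcal Hom(E'',E)$ be the inverse image of $\cO\cdot\mathrm{id}_{E''}$. Then $F$ is a non-split extension of $\cO$ by $S$. Both $F$ and $S$ are subobjects of the self-dual isocrystal $E\otimes E^\vee$, so $F^\vee$ and $S^\vee$ are quotients of it.

The extension $f^*F$ is non-split. The components of $X'_k$ on which it does not split are those above the components on which $F$ does not split. Since $f$ is separating, their number is not $1$. By Lemma \ref{one}, one of $f^*F$, $f^*F^\vee$ and $f^*S^\vee$ has non-zero defect.
\end{proof}

\section{The higher dimensional case}

In this section $k$ is finite and $X$ is a projective strictly semistable $\cV$-scheme with geometrically connected fibers, of any positive relative dimension. Cohomology is taken over $K_0$.

For a unipotent $F$-isocrystal $E$ on $X_k$, let $H^n(E)$ denote the Hyodo--Kato cohomology \cite{HK} of $X_k$ with coefficients in the associated log isocrystal. For curves it agrees, after extension of scalars, with the de Rham cohomology used above, compatibly with monodromy (\cite[Proposition 1]{CCDI}). We have the natural map $\varphi^*:H^n_\rig(X_k,E)\to H^n(E)$ and the monodromy operator $N_E$ on $H^n(E)$. Both are functorial and compatible with long exact sequences. We write $H^n(E)_w$ for the part of weight $w$ under the linearized Frobenius. The map $\varphi^*$ preserves weights and $N_E$ lowers them by $2$.

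We use two known results about trivial coefficients.
\begin{enumerate}
\item[(W1)] \emph{The weights of $H^1_\rig(X_k)$ lie in $\{0,1\}$. For every $n$, the map $\varphi^*:H^n_\rig(X_k)\to H^n(\cO)$ is bijective on the parts of weight $0$ and $1$.}

This comes from Chiarellotto's comparison \cite{Ch} between the spectral sequence of the covering of $X_k$ by its components and Mokrane's weight spectral sequence \cite{Mo}. Their $E_1$-terms of weight $0$ and $1$ coincide: they are the $H^0$ and the $H^1$ of the intersections of the components. See also the introduction of \cite{Wu}.

\item[(W2)] \emph{We have $H^0(\cO)=K_0$, the weights of $H^1(\cO)$ lie in $\{0,1,2\}$, and $N_\cO:H^1(\cO)_2\to H^1(\cO)_0$ is bijective.}

This is the monodromy-weight conjecture in degree one. It is known for curves \cite{Mo}. The general case follows by Tsuji's comparison theorem \cite{Ts}, because $H^1_{\text{\rm\'et}}(X_{\overline K},\mathbb Q_p)$ is a direct factor of the first cohomology group of a smooth curve section of $X_K$, by the Lefschetz theorem and Poincar\'e reducibility.
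\end{enumerate}

We define $E^{(1)}$, $E^{(2)}$, $r_1$, $r_2$ and $r$ as in \S5.

\begin{teo}\label{higher}
Let $E$ be a unipotent $F$-isocrystal on $X_k$. Then $\varphi^*$ embeds $H^1_\rig(X_k,E)$ in the kernel of $N_E$ on $H^1(E)$. The quotient $D(E)$ has the following properties.
\begin{enumerate}
\item[(1)] For every extension (\ref{ext}) of $F$-isocrystals, with class $x$, there is an exact sequence
$$0\lra D(E)\lra D(F)\lra K_0\varphi^*(x)\cap\Img N_E\lra0.$$
\item[(2)] We have $r_2-r_1\le\dim D(E)\le r-r_1$. In particular $D(E)=0$ if and only if $E$ is constant.
\end{enumerate}
\end{teo}

\begin{proof}
Taking the part of a given weight is an exact functor. By induction on the rank and the five lemma, (W1) therefore holds with coefficients in $E$. In the same way $H^0(E)$ has weight $0$ and the weights of $H^1(E)$ lie in $\{0,1,2\}$. So $\varphi^*$ identifies $H^1_\rig(X_k,E)$ with $H^1(E)_0\oplus H^1(E)_1$. This subspace is killed by $N_E$, since there are no negative weights. Hence
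$$D(E)=\Ker\bigl(N_E:H^1(E)_2\to H^1(E)_0\bigr).$$
If $E=U\otimes\cO$ is constant, then $U$ has weight $0$ and $H^1(E)=U\otimes H^1(\cO)$. In that case the displayed map is bijective by (W2).

Let $0\to E'\to G\to E''\to0$ be an exact sequence of unipotent $F$-isocrystals with $E''$ constant, and let $\delta:H^0(E'')\to H^1(E')_0$ be the coboundary. Since $H^0(E'')_2=0$, the sequence
$$0\lra H^1(E')_2\lra H^1(G)_2\lra H^1(E'')_2$$
is exact. An element of $D(G)$ maps to $D(E'')=0$, so it comes from a unique $y\in H^1(E')_2$. Conversely, the image of such a $y$ is killed by $N_G$ if and only if $N_{E'}y$ maps to zero in $H^1(G)$. Thus
\begin{equation}\label{preimage}
D(G)\cong\{y\in H^1(E')_2\ :\ N_{E'}y\in\Img\delta\}.
\end{equation}
For the extension (\ref{ext}) we have $\Img\delta=K_0\varphi^*(x)$, and the map $y\mapsto N_Ey$ gives (1).

The subobjects $E^{(1)}$ and $E^{(2)}$ are stable under Frobenius. Apply (\ref{preimage}) with $E'=E^{(1)}$ and $G=E^{(2)}$. Here $\delta$ is injective, because $H^0(E^{(1)})=H^0(E^{(2)})$. Also $N_{E'}$ is bijective from weight $2$ to weight $0$, because $E'$ is constant. So $\dim D(E^{(2)})=r_2-r_1$.

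Finally, $E$ is obtained from $E^{(2)}$ by $r-r_2$ successive extensions of the form (\ref{ext}). By (1) each of them raises the dimension of the defect by $0$ or $1$. This proves (2).
\end{proof}

\appendix
\section{Examples on Tate and Mumford curves}

We show that both bounds in (\ref{bounds}) are attained by unipotent $F$-isocrystals for which they are arbitrarily far apart.

Let $X$ be a curve whose graph consists of $b$ cycles, of lengths $n_1,\dots,n_b$, joined at one vertex $v_0$. Given automorphisms $T_1,\dots,T_b$ of a finite dimensional $K$-vector space $V$, glue the constant isocrystals $V\otimes\cO$ on the components so that the monodromy around the $i$-th cycle is $T_i$. Call the result $E$. If the $T_i$ are upper triangular unipotent matrices with entries in $\mathbb Q_p$, the gluing commutes with Frobenius and $E$ is a unipotent $F$-isocrystal.

Let $s\in A^0(E)$ and put $z=s_{v_0}$. Trivialize $E$ along the $i$-th cycle, starting from $v_0$. Harmonicity at the other vertices of this cycle says that the values of $s$ form an arithmetic progression going from $z$ to $T_iz$ in $n_i$ steps. The two edges of the cycle with origin $v_0$ then contribute $(z-T_iz)/n_i$ and $(z-T_i^{-1}z)/n_i$ to $(\Delta_Es)_{v_0}$. Proposition \ref{defect} gives
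\begin{equation}\label{rose}
D(E)\cong\Ker\Bigl(\sum_{i=1}^b\frac{2-T_i-T_i^{-1}}{n_i}\Bigr)\Big/\bigcap_{i=1}^b\Ker(T_i-1).
\end{equation}

For a Tate curve we have $b=1$, and every isocrystal is of this form because the components are rational. Writing $T=T_1$, we get
$$D(E)\cong\Ker(T-1)^2/\Ker(T-1).$$
Its dimension is the number of Jordan blocks of $T$ with eigenvalue $1$ and size at least $2$. For unipotent $T$ this is $r_2-r_1$, so the lower bound is always attained. A single block of size $2$ gives the example in the appendix of \cite{CCDI}.

Now take a Mumford curve with $b=2$ and $n_1=n_2$. Let
$$R=\mathbb Q_p[T_1^{\pm1},T_2^{\pm1}]/(4-T_1-T_1^{-1}-T_2-T_2^{-1}),\qquad\mathfrak m=(T_1-1,T_2-1),$$
and let $T_1,T_2$ act by multiplication on $V=(R/\mathfrak m^n)\otimes K$, with $n\ge3$. The graded ring of $R$ at $\mathfrak m$ is $\mathbb Q_p[\xi,\eta]/(\xi^2+\eta^2)$, in which $\xi$ is not a zero divisor. It follows that $r=2n-1$, $r_1=2$ and $r_2=4$. The sum in (\ref{rose}) acts as zero on $V$, so $\dim D(E)=2n-3=r-r_1$. The upper bound is therefore attained as well.

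\end{document}
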